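\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\GG}{\mathfrak G}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\bAut}{\mathbf{Aut}\,}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
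\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{Twisted forms of simple Lie superalgebras\\ over Laurent polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each finite dimensional simple Lie superalgebra we find exactly those $n$ for which all of its twisted forms over the Laurent polynomial ring in $n$ variables are multiloop algebras. For these $n$ there are finitely many forms, classified by the components of a commuting variety. For every other $n$ there are as many nonisomorphic forms as elements of the base field. The main step is the converse of a theorem of Stavrova: in two or more variables, a reductive group scheme with an anisotropic factor always has nontrivial Zariski locally trivial torsors.
\end{abstract}

2020 MSC: Primary 17B67. Secondary 17B40, 11E72, 20G35.

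\section{Introduction}

Let $\g$ be a finite dimensional simple Lie superalgebra over an algebraically closed field $k$ of characteristic zero. Building on work of Serganova \cite{S}, Grantcharov and Pianzola \cite{GrP1} determined the algebraic group $\bAut\g$. They deduced that every twisted form of $\g\otimes k[t^{\pm1}]$ is a loop algebra, and that these forms are classified by the conjugacy classes of the group of components of $\bAut\g$. Over $R_n=k[t_1^{\pm1},\dots,t_n^{\pm1}]$ the place of loop algebras is taken by multiloop algebras, whose classification is mentioned as a future task in \cite{GrP2}. We show that the results of \cite{GrP1} extend to $R_n$ if and only if $n$ is less than a threshold $\nu(\g)\in\{2,3,\dots,\infty\}$, and we compute $\nu(\g)$ for every $\g$.

Much has been learned about torsors over $R_n$ since \cite{GrP1}. Gille and Pianzola \cite{GP3} showed that loop torsors are classified by Galois cohomology over $k((t_1))\cdots((t_n))$. Chernousov, Gille and Pianzola \cite{CGP} showed that every torsor is generically isomorphic to a unique loop torsor. They conjectured that a loop reductive group scheme over $R_n$ has trivial Zariski cohomology if all of its simple factors are isotropic, and Stavrova \cite{St} proved this. These results give a sufficient condition for a form to be a multiloop algebra. That some condition is needed is shown by the Margaux algebras, which come from anisotropic forms of $\mathbf{PGL}_d$ over $R_2$ (\cite{GP1}, Corollary 3.22). To our knowledge it was not known whether the conclusion fails for \emph{every} group with an anisotropic factor. We prove that it does, for all $n\ge2$ and over any field of characteristic zero.

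Our argument has three parts.

\medskip
(a) A finite set that plays the role of the conjugacy classes of components.

(b) The least number of commuting automorphisms of $\g$ that can produce an anisotropic factor.

(c) A construction of forms that are not multiloop algebras, with invariants that tell them apart over $k$.
\medskip

Part (a) is treated in \S\ref{gen}. It is essentially a reformulation of the classification of loop torsors in \cite{GP3}. A similar description of the components of spaces of commuting elements occurs, for compact groups, in \cite{BFM}.

Part (b) is a case by case calculation with the groups of \cite{GrP1}, carried out in \S\ref{table}. The count of self-dual modules used there is familiar from the theory of gradings on classical Lie algebras \cite{EK}.

Part (c) occupies \S\S\ref{modif}--\ref{proofs}. We modify the trivial torsor along a hypersurface on which the group becomes isotropic, and use anisotropy to see that the modification cannot be undone. This idea goes back to Raghunathan \cite{Ra}, for groups defined over the base field and bundles on the affine plane, and to Fedorov \cite{F}, for the affine line over a local ring. What we add is that a suitable hypersurface exists for every loop group, and that the modification can be detected by a grading.

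\section{Conventions and notation}

The field $k$ has characteristic zero. It is algebraically closed, except where we say that it is \emph{arbitrary}. For a fixed $n\ge1$ we put
\[
R=R_n,\qquad K=k(t_1,\dots,t_n),\qquad F=k((t_1))\cdots((t_n)).
\]
We write $k[\Q^n]$ for the ring with basis $t^\lambda$, $\lambda\in\Q^n$. Cohomology is \'etale unless marked otherwise, and $|k|$ is the cardinality of $k$.

Homomorphisms of superalgebras preserve parity. Throughout, $\g$ is a finite dimensional simple Lie superalgebra over $k$, and we use the names of \cite{GrP1}. A \emph{form} of $\g\otimes R$ is a Lie superalgebra over $R$ that becomes isomorphic to $\g\otimes R$ after a faithfully flat, finitely presented base change. Up to $R$-isomorphism, forms are classified by $H^1(R,\bAut\g)$.

A semisimple Lie algebra over a field of characteristic zero is \emph{anisotropic} if it has no nonzero $\ad$-nilpotent element. By the Jacobson--Morozov theorem this means that the corresponding group contains no $\Gm$.

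\section{Multiloop algebras}\label{multi}

Let $G$ be a linear algebraic $k$-group, not necessarily connected. A \emph{loop tuple} in $G$ is an $n$-tuple $\sigma=(\sigma_1,\dots,\sigma_n)$ of commuting elements of finite order of $G(k)$. Fix compatible primitive roots of unity $\zeta_m$, and choose $m$ with $\sigma_i^m=1$ for all $i$. The extension $\widetilde R=k[t_1^{\pm1/m},\dots,t_n^{\pm1/m}]$ of $R$ is Galois, with generators $\gamma_i:t_j^{1/m}\mapsto\zeta_m^{\delta_{ij}}t_j^{1/m}$. The cocycle $\gamma_i\mapsto\sigma_i^{-1}$ defines a $G$-torsor $E_\sigma$ over $R$. If $G$ acts on a (super)algebra $A$, the twist of $A\otimes R$ by $E_\sigma$ is the \emph{multiloop algebra}
\[
L(A,\sigma)=\bigoplus_{\lambda\in\frac1m\Z^n}A_\lambda\otimes t^\lambda,\qquad
A_\lambda=\{x\in A\mid \sigma_ix=\zeta_m^{m\lambda_i}x\text{ for all }i\}.
\]

Let $X_n(G)\subset G^n$ be the variety of all commuting $n$-tuples. Let $C_n(G)$ be the set of its connected components modulo conjugation by $G$, and write $[\sigma]\in C_n(G)$ for the class of $\sigma$. Thus $C_1(G)$ is the set of conjugacy classes of $G/G^0$. Since tuples are homomorphisms $\Z^n\to G$, the group $\mathrm{GL}_n(\Z)$ acts on $C_n(G)$.

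Let $U$ be the unipotent radical of $G$, and let $\s_G$ be the derived algebra of $\Lie(G/U)$. We call a loop tuple $\sigma$ \emph{totally isotropic} if each nonzero $\sigma$-stable ideal of $\s_G$ contains a nonzero $\sigma$-fixed vector. Define $\nu(G)$ to be the least $n$ for which some loop $n$-tuple is not totally isotropic, and put $\nu(G)=\infty$ if there is no such $n$. Appending identity elements shows that such tuples exist for all $n\ge\nu(G)$. A finite order automorphism of a nonzero semisimple Lie algebra has a nonzero fixed vector \cite{BM}, so $\nu(G)\ge2$. We put $\nu(\g)=\nu(\bAut\g)$ and $C_n(\g)=C_n(\bAut\g)$.

\section{Statements of the main theorems}

We write $v$ for the $2$-adic valuation on $\Z$.

\begin{theorem}\label{thtable}
The thresholds of the simple Lie superalgebras with nonzero odd part are as follows.
\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
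\begin{tabular}{|l|l|}
\hline
$\g$ & $\nu(\g)$\\ \hline
$\mathfrak{psl}(q|q)$, $q\ge2$;\quad $\mathfrak{psq}(q)$, $q\ge3$ & $2$\\ \hline
$F(4)$;\quad $D(\alpha)$ & $2$\\ \hline
$G(3)$ & $3$\\ \hline
$\sll(p|1)$, $p\ge2$ & $1+\lceil\log_2p\rceil$\\ \hline
$\sll(p|q)$, $p>q\ge2$, $q\mid p$ & $2$\\ \hline
$\sll(p|q)$, $p>q\ge2$, $q\nmid p$ & least $n$ with $q\le2^{n-1+r}$,\\
 & where $r=\min\{v(p),v(q),\lfloor (n-1)/2\rfloor\}$\\ \hline
$\osp(1|2q)$ & $\infty$\\ \hline
$\osp(2|2q)$ & $2+\lceil\log_2q\rceil$\\ \hline
$\osp(p|2q)$, $p\ge3$ & least $n$ with $p\le2^{n-1}(2^r+1)$ or $2q\le2^{n-1}(2^r-1)$,\\
 & where $r=\min\{v(p),v(2q),\lfloor n/2\rfloor\}$\\ \hline
$\s\mathbf p(q)$, $q\ge3$ & $2\log_2q$ if $q$ is a power of $2$, and $\infty$ otherwise\\ \hline
$W(q)$, $S(q)$, $q\ge3$;\quad $S'(2l)$, $l\ge2$ & $\infty$\\ \hline
$H(q)$, $q\ge5$ & $\lceil\log_2q\rceil$\\ \hline
\end{tabular}
\end{center}

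The list is complete by Kac's classification \cite{K}. The thresholds of the simple Lie algebras are given in \S\ref{even}.

\begin{theorem}\label{thcoh}
Let $G$ be a linear algebraic $k$-group. The set $C_n(G)$ is finite, and there is a unique map
\[
c:H^1(R,G)\longrightarrow C_n(G)
\]
such that $c(E_\sigma)=[\sigma]$ and $c(E)$ depends only on $E_K$. Every fibre of $c$ contains exactly one class of the form $E_\sigma$. The fibre over $[\sigma]$ has one element if $\sigma$ is totally isotropic, and $|k|$ elements otherwise. In particular, $c$ is bijective if and only if $n<\nu(G)$.
\end{theorem}

\begin{theorem}\label{thiso}
A multiloop algebra $L(\g,\sigma)$, viewed as a Lie superalgebra over $k$, determines $n$ and $\g$. Moreover, $L(\g,\sigma)\simeq_kL(\g,\tau)$ if and only if $[\sigma]$ and $[\tau]$ lie in the same $\mathrm{GL}_n(\Z)$-orbit of $C_n(\g)$.
\end{theorem}

\begin{theorem}\label{thforms}
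{\rm(i)} If $n<\nu(\g)$, every form of $\g\otimes R_n$ is a multiloop algebra. The forms are classified by $C_n(\g)$ over $R_n$, and by $C_n(\g)/\mathrm{GL}_n(\Z)$ over $k$.

{\rm(ii)} If $n\ge\nu(\g)$, the forms of $\g\otimes R_n$ fall into exactly $|k|$ isomorphism classes of Lie superalgebras over $k$. Only finitely many of these classes contain a multiloop algebra.
\end{theorem}

\begin{theorem}\label{thconv}
Let $k$ be an arbitrary field of characteristic zero, let $n\ge2$, and let $\GG$ be any reductive group scheme over $R_n$. If $\GG_K$ has an anisotropic simple factor, then $H^1_{\rm Zar}(R_n,\GG)$ has cardinality $|k|$. Together with Stavrova's theorem, this shows that $H^1_{\rm Zar}(R_n,\GG)$ is trivial if and only if every simple factor of $\GG_K$ is isotropic.
\end{theorem}

\noindent{\bf Note.} Since $\nu\ge2$, the case $n=1$ of Theorems \ref{thcoh}, \ref{thiso} and \ref{thforms} gives back the classification of \cite{GrP1}. For $n=2$ and nonzero odd part, the table shows that forms other than multiloop algebras exist precisely for
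\begin{gather*}
\mathfrak{psl}(q|q),\quad \mathfrak{psq}(q),\quad F(4),\quad D(\alpha),\quad \sll(2|1),\quad \sll(p|2),\quad \sll(p|q)\text{ with }2\le q\mid p,\\
\osp(3|2q),\quad\osp(4|2q),\quad\osp(6|2q),\quad\osp(2l|2).
\end{gather*}
We determine which fibres of $c$ are infinite, and their cardinality, but we do not parametrize the points of those fibres.

\section{Generalities about loop torsors}\label{gen}

\subsection{Known results}\label{known}

In this subsection $k$ is arbitrary. The fundamental group $\pi_1(R)=\widehat\Z(1)^n\rtimes\Gal(\bar k/k)$ acts on $\bar k[\Q^n]$ and preserves each line $\bar kt^\lambda$. For a linear algebraic $k$-group $G$, the \emph{loop torsors} are those that come from $H^1(\pi_1(R),G(\bar k))$. If $k=\bar k$ they are the $E_\sigma$. A reductive group scheme twisted from a $k$-group by a loop torsor has a maximal torus (\cite{GP3}, Corollary 6.3). We use the following results.

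\begin{itemize}
\item[(A)] (\cite{GP3}, Theorem 8.1; \cite{CGP}, Theorem 1.2.) Restriction to $F$ is a bijection from the classes of loop $G$-torsors onto $H^1(F,G)$. Two torsors over $R$ that are isomorphic over $F$ are isomorphic over $K$. The second assertion also holds for torsors under a reductive $R$-group scheme that has a maximal torus.
\item[(B)] (\cite{St}, Theorem 1.2.) If $\GG$ is a reductive $R$-group scheme and every simple factor of $\GG_K$ is isotropic, then every $\GG$-torsor with a $K$-point is trivial.
\item[(C)] (\cite{FP}.) A torsor under a reductive $R$-group scheme that has a $K$-point is Zariski locally trivial.
\item[(D)] (\cite{GP2}, \S3.) For a finite $R$-group scheme $\mu$ of multiplicative type, the maps $H^i(R,\mu)\to H^i(F,\mu)$ are bijective. Both sides are the cohomology of $\pi_1(R)$.
\end{itemize}

We shall also need a simple observation.

\begin{itemize}
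\item[(E)] Let $\GG$ be an extension of a finite \'etale $R$-group by $\GG^0$. A $\GG$-torsor $P$ with a $K$-point reduces to a $\GG^0$-torsor with a $K$-point.
\end{itemize}
Indeed, $P/\GG^0$ is finite over the normal ring $R$, so its $K$-point extends to a section.

\subsection{Loop forms of semisimple Lie algebras}\label{loopforms}

Let $k$ be arbitrary, and let $\s$ be a split semisimple Lie algebra. A \emph{loop form} of $\s$ is the twist $L$ of $\s\otimes R$ by a loop cocycle with values in $\bAut\s$. It is the algebra of invariants of a twisted action of $\pi_1(R)$ on $\s\otimes\bar k[\Q^n]$, so it is graded by $\Q^n$. For a sufficiently large finite extension $k'/k$ we have $L\otimes_kk'=L(\s\otimes k',\sigma)$ for a loop tuple $\sigma$.

The absolute Galois group of $K$ permutes the geometric simple ideals of $L_K$ through its quotient $\pi_1(R)$. Hence every ideal of $L_K$ is the generic fibre of a direct factor of $L$, and this factor is again a loop form. If $k=\bar k$, the ideals of $L_K$ correspond to the $\sigma$-stable ideals of $\s$.

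The following criterion is known (compare \cite{GP3}, \S7).

\begin{lemma}\label{aniso}
If $k=\bar k$, then $L(\s,\sigma)_K$ is anisotropic if and only if $\s^\sigma=0$.
\end{lemma}

\begin{proof}
The centralizer of $\sigma$ in $\bAut\s$ has reductive identity component, with Lie algebra $\s^\sigma$. If $\s^\sigma\ne0$ it contains a $\Gm$, which survives the twisting. Conversely, let $x\in L(\s,\sigma)$ be nonzero and $\ad$-nilpotent. Its lexicographically leading term $e\otimes t^\lambda$ is $\ad$-nilpotent too. By Jacobson--Morozov, $[h,e]=2e$ for some $h\in\s$. Since $e$ is an eigenvector for $\sigma$, the component of $h$ in $\s^\sigma$ satisfies the same equation, and is therefore nonzero.
\end{proof}

Let $w$ be a homomorphism from $\Q^n$ to a totally ordered $\Q$-vector space. For nonzero $x$ in $\bar k[\Q^n]$ or in $\s\otimes\bar k[\Q^n]$, let $w(x)$ be the least value of $w$ on the support of $x$, and put $w(0)=\infty$. This extends to a valuation of the fraction field of $\bar k[\Q^n]$, and to $L_K$ by $w(x/r)=w(x)-w(r)$. Write
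\[
\det(T-\ad x)=T^N+\sum_{j=1}^Nc_j(x)T^{N-j}.
\]

\begin{lemma}\label{spectral}
Let $k$ be arbitrary, and let $L$ be a loop form with $L_K$ anisotropic. Then
\[
w(x)=\min_j\frac{w(c_j(x))}j\qquad(0\ne x\in L_K).
\]
Hence every $K$-isomorphism between two such algebras preserves $w$.
\end{lemma}

\begin{proof}
Both sides increase by $w(r)$ when $x$ is multiplied by $r\in K^\times$, so we may assume that $x\in L$. Let $x_0\in L$ be the sum of the homogeneous components of $x$ on which $w$ equals $w(x)$. The function $c_j$ comes from a homogeneous polynomial of degree $j$ on $\s$. Thus $w(c_j(x))\ge jw(x)$, and the terms of $c_j(x)$ of value $jw(x)$ add up to $c_j(x_0)$. Since $x_0\ne0$ is not $\ad$-nilpotent, some $c_j(x_0)$ is nonzero.
\end{proof}

\subsection{Components of the commuting variety}\label{components}

Now $k=\bar k$. By Mostow \cite{M} we can write $G=U\rtimes M$ with $M^0$ reductive, and every diagonalizable subgroup of $G$ is conjugate to a subgroup of $M$.

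A commuting tuple $\rho$ with Jordan decomposition $\rho_s\rho_u$ is joined to $\rho_s$ inside $X_n(G)$ by the curve $a\mapsto\rho_s\exp(a\log\rho_u)$. So $C_n(M)\to C_n(G)$ is onto, and the retraction $G\to M$ shows that it is injective. Likewise $H^1(B,M)\to H^1(B,G)$ is bijective for every $k$-algebra $B$. Indeed, twisted forms of $U$ are iterated extensions of vector groups, and these have no cohomology on an affine scheme. We may therefore replace $G$ by $M$ whenever convenient.

\begin{proposition}\label{pi0}
Every element of $C_n(G)$ is the class of a loop tuple. For loop tuples $\sigma$ and $\tau$, we have $E_\sigma\simeq E_\tau$ if and only if $[\sigma]=[\tau]$. The set $C_n(G)$ is finite.
\end{proposition}

\begin{proof}
We may assume that $G^0$ is reductive. Let $\sigma$ be a commuting tuple of semisimple elements, and $S$ a maximal torus of its centralizer. We call $\sigma S^n\subset X_n(G)$ a \emph{slab}.

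The torus $S$ is maximal in the centralizer of each point $\sigma s$ of the slab, because a torus that contains $S$ and centralizes $\sigma s$ also centralizes $\sigma$. Hence two slabs that meet are conjugate. The closed subgroup generated by $\sigma$ and $S$ is diagonalizable with identity component $S$, so it is the product of $S$ and a finite group. Hence every slab contains a loop tuple.

\smallskip
\emph{Step 1: loop tuples in the same slab give isomorphic torsors.} An isomorphism $E_\sigma\to E_\tau$ is an element $g\in G(\widetilde R)$ with
\begin{equation}\label{inter}
\gamma_i(g)=\tau_ig\sigma_i^{-1}\qquad(1\le i\le n).
\end{equation}
If $\tau_i=\sigma_is_i$ with $s_i\in S$, then $s_i^m=1$, so $s_i=\varpi_i(\zeta_m)$ for a cocharacter $\varpi_i$ of $S$. Take $g=\prod_i\varpi_i(t_i^{1/m})$.

\smallskip
\emph{Step 2: if $E_\sigma\simeq E_\tau$, then $\sigma$ and $\tau$ lie in conjugate slabs.} Let $\sigma S^n$ and $\tau S'^n$ be their slabs. Put $C=Z_G(S)$ and $D=C/S$, and let $\mathfrak d$ be the derived algebra of $\Lie D$. The centralizer of $\sigma$ has reductive identity component with maximal torus $S$, so $(\Lie D)^\sigma=0$. By Lemma \ref{aniso}, $L(\mathfrak d,\sigma)_K$ is anisotropic. Also, $\sigma$ fixes no nontrivial cocharacter of the torus $T=D^0/[D^0,D^0]$. Hence $S$ is a maximal split torus of the twisted $K$-group ${}_\sigma G^0$. The same holds for $S'$ in ${}_\tau G^0$.

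Maximal split tori are conjugate over $K$ \cite{BT}. So (\ref{inter}) has a solution $g\in G(\widetilde K)$ with $gSg^{-1}=S'$, where $\widetilde K$ is the fraction field of $\widetilde R$. The induced isomorphism $S\to S'$ is defined over $k$, so by the Nullstellensatz it is also induced by an element of $G(k)$. After conjugating $\tau$ we may thus assume that $S'=S$ and $g\in C(\widetilde K)$. After a further conjugation by an element of $C(k)$, we may assume that $g\in C^0(\widetilde K)$.

Let $w$ be the identity of $\Q^n$, with the lexicographic order, and let $\mathcal O\subset\widetilde K$ be its valuation ring. We claim that the image $\bar g$ of $g$ in $D^0$ lies in $D^0(\mathcal O)$. The map $\Ad\bar g$ is an isomorphism $L(\mathfrak d,\sigma)_K\to L(\mathfrak d,\tau)_K$, so it preserves $w$ by Lemma \ref{spectral}. Applying this to a basis of $\sigma$-eigenvectors of $\mathfrak d$ shows that the matrix of $\Ad\bar g$ has entries in $\mathcal O$. By symmetry, so does its inverse. Next, the valuation of the image of $\bar g$ in $T(\widetilde K)$ is an element of $X_*(T)\otimes\Q^n$. It is fixed by $\sigma$ because of (\ref{inter}), so it is zero. The claim follows, since $D^0\to\GL(\mathfrak d)\times T$ is finite and $\mathcal O$ is integrally closed.

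The $\gamma_i$ act trivially on the residue field $k$ of $\mathcal O$. Reducing (\ref{inter}) therefore shows that $\sigma$ and $\tau$ have conjugate images in $D(k)$, as required.

\smallskip
\emph{Step 3: slabs and components.} By Steps 1 and 2 and (A), the conjugacy classes of slabs correspond bijectively to the elements of $H^1(F,G)$. This set is finite by the theorem of Borel and Serre (\cite{Se}, III.4.3), since the absolute Galois group of $F$ is $\widehat\Z^n$.

For a slab $Z$, let $Y_Z$ be the set of $\rho\in X_n(G)$ such that $\rho_s$ is conjugate to a point of $Z$. These finitely many $G$-stable sets partition $X_n(G)$, and each of them lies over a single element of $C_n(G)$. It remains to show that they are closed.

Let $\pi:G^n\to G^n/\!/G$ be the quotient by conjugation. Commuting semisimple tuples have closed orbits \cite{Ri}, so $\pi$ separates their conjugacy classes. Also $\pi(\rho)=\pi(\rho_s)$, because $\rho_u$ lies in a Borel subgroup of the centralizer of $\rho_s$ and is contracted to $1$ by a cocharacter of that centralizer. Thus $Y_Z=X_n(G)\cap\pi^{-1}(\pi(Z))$. Finally, $k[Z]$ is generated by the eigenvalues of the $\rho_i^{\pm1}$ in a faithful representation, and these are integral over $k[G^n]^G$. So $\pi|_Z$ is finite and $\pi(Z)$ is closed.
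\end{proof}

\section{The proof of Theorem \ref{thtable}}\label{table}

By \S\ref{components} it is enough to consider loop tuples in a Levi factor $M$ of $\bAut\g$. The descriptions of $M$ below are taken from \cite{GrP1}, \S6. We write $\s$ for $\s_M$.

\subsection{Generalities on projective representations}

Let $\beta=(\beta_{ij})$ be an alternating $n\times n$ matrix over $\Z/2\Z$. Its rank is $2r\le n$, and every such rank occurs. Let $\Gamma$ be the group generated by $g_1,\dots,g_n$ and a central element $\epsilon$, with relations $\epsilon^2=1$ and $g_ig_j=\epsilon^{\beta_{ij}}g_jg_i$. A \emph{$\beta$-module} is a finite dimensional semisimple $\Gamma$-module on which $\epsilon$ acts as $-1$. It is \emph{orthogonal} (resp.\ \emph{symplectic}) if it has a nondegenerate invariant symmetric (resp.\ alternating) form.

\begin{lemma}\label{count}
Every simple $\beta$-module has dimension $2^r$. The numbers of orthogonal and of symplectic simple $\beta$-modules are
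\[
N_+=2^{n-1}+2^{n-r-1}\qquad\text{and}\qquad N_-=2^{n-1}-2^{n-r-1},
\]
and $\Gamma$ acts on each of these through a finite group.
\end{lemma}

\begin{proof}
The centre of $\Gamma$ has index $2^{2r}$ and is isomorphic to $\langle\epsilon\rangle\times\Z^n$. As for any Heisenberg group, the simple $\beta$-modules have dimension $2^r$ and correspond bijectively to the central characters with $\epsilon\mapsto-1$. Such a module is self-dual if and only if its character takes values in $\{\pm1\}$. Hence $N_++N_-=2^n$.

The $g_i^2$ are central, so the self-dual simple modules are modules over the semisimple algebra $\mathcal A=k\Gamma/(1+\epsilon,\ g_i^4-1)$. This algebra has the basis $g_1^{a_1}\cdots g_n^{a_n}$, $0\le a_i\le3$. The involution $g\mapsto g^{-1}$ permutes the basis up to sign. A basis element goes to a multiple of itself only when all $a_i$ are even, and then it is fixed. So the involution has trace $2^n$. Computing the trace on the simple factors of $\mathcal A$ gives $2^r(N_+-N_-)=2^n$.
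\end{proof}

\begin{lemma}\label{skew}
Let $V$ be a $\beta$-module with a nondegenerate invariant symmetric (resp.\ alternating) form. Then $\End_\Gamma V$ has no nonzero skew-adjoint element if and only if $V$ is a sum of pairwise nonisomorphic orthogonal (resp.\ symplectic) simple modules.
\end{lemma}

\begin{proof}
There is no nonzero skew element if and only if the adjoint involution is the identity on $\End_\Gamma V$. In that case this algebra is commutative, so $V$ is multiplicity free. The projections onto the simple summands are self-adjoint, so the form is nondegenerate on each summand. Conversely, nonisomorphic self-dual simple summands are mutually orthogonal. The corresponding projections are then self-adjoint and span $\End_\Gamma V$.
\end{proof}

We shall also use a \emph{Pauli pair} $x,y\in\SL_q(k)$. These are matrices of finite order with $xy=\zeta_qyx$. They act irreducibly on $k^q$, so they centralize no nonzero element of $\sll_q$.

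\subsection{The cases $\mathfrak{psl}(q|q)$, $\mathfrak{psq}(q)$, $D(\alpha)$ and $F(4)$}

It suffices to give a loop pair that is not totally isotropic. For $\mathfrak{psl}(q|q)$ and $\mathfrak{psq}(q)$, take $\Ad(x,x)$ and $\Ad(y,y)$. They commute, and they fix no nonzero vector in the ideal $\sll_q\oplus\sll_q$ (resp.\ $\sll_q$) of $\s$.

For $D(\alpha)$, the group $M^0$ is a quotient of $\SL_2^3$ in which $(-1,-1,1)$ becomes trivial. Take the images of $(x,x,1)$ and $(y,y,1)$.

For $F(4)$ we have $M=(\mathbf{Spin}_7\times\SL_2)/\boldsymbol\mu_2$, with $\boldsymbol\mu_2$ embedded diagonally. Take the images of $(e_1e_2,x)$ and $(e_2e_3,y)$, where $e_1,e_2,e_3$ are orthonormal vectors, so that $e_1e_2$ and $e_2e_3$ anticommute in the Clifford algebra.

\subsection{The case $\osp(p|2q)$}\label{osp}

Here $M=(\mathbf O(V)\times\mathbf{Sp}(W))/\{\pm1\}$, with $\dim V=p$ and $\dim W=2q$. We have $\s=\so(V)\oplus\spp(W)$, where the first summand is omitted if $p\le2$.

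Lifting a loop tuple to $\mathbf O(V)\times\mathbf{Sp}(W)$ makes $V$ an orthogonal and $W$ a symplectic $\beta$-module, for the same $\beta$. Hence $2^r$ divides both $p$ and $2q$, and $2r\le n$. By Lemmas \ref{count} and \ref{skew},
\begin{align*}
\so(V)^\sigma=0\ &\Longrightarrow\ p\le2^rN_+=2^{n-1}(2^r+1),\\
\spp(W)^\sigma=0\ &\Longrightarrow\ 2q\le2^rN_-=2^{n-1}(2^r-1).
\end{align*}

Conversely, suppose that $2r\le n$ and that $2^r$ divides $p$ and $2q$. Choose $\beta$ of rank $2r$. An orthogonal $\beta$-module of dimension $p$ exists because $N_+>0$. A symplectic one of dimension $2q$ exists because $N_->0$ if $r\ge1$; if $r=0$, let the $g_i$ act trivially. If one of the two inequalities holds, we can take the corresponding module to be a multiplicity free sum of simple modules of the required type. The $g_i$ then give a loop tuple with no nonzero fixed vector in that summand of $\s$.

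Both bounds increase with $r$, so the largest admissible $r$ is the best. For $p\ne4$ the summands of $\s$ are simple, and we obtain the three orthosymplectic rows of the table. For $p=4$ the first inequality holds with $n=2$ and $r=1$. So $\nu(\g)=2$, again in agreement with the table.

\subsection{The case $\sll(p|q)$, $p>q\ge1$}

Let $V=k^p$ and $W=k^q$, so that $\s=\sll(V)\oplus\sll(W)$. The group $M^0$ consists of the maps $\Ad(X,Y)$ with $(X,Y)\in\GL(V)\times\GL(W)$, taken modulo common scalars. The other component contains the supertranspose $\st$. It acts on $\s$ by $A\mapsto-A^t$ and satisfies
\[
\st\,\Ad(X,Y)\,\st^{-1}=\Ad\big((X^t)^{-1},(Y^t)^{-1}\big),\qquad \st^2=\Ad(-1,1).
\]

\emph{Tuples in $M^0$.} Such a tuple makes $V$ and $W$ projective representations of $\Z^n$ with the same multiplier, so all their simple constituents have the same dimension $d\le q$. Hence $V$ is reducible and $\sll(V)^\sigma\ne0$. If $q\ge2$ and $\sll(W)^\sigma=0$, then $q=d$ divides $p$. Conversely, if $q\ge2$ divides $p$, a Pauli pair acting on $W$ and on $V=W^{p/q}$ shows that $\nu(\g)=2$.

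\emph{Tuples not in $M^0$.} After changing the basis of $\Z^n$, we may assume that only $\sigma_n$ lies outside $M^0$. Write $\sigma_n=\Ad(Q_V^{-1},Q_W^{-1})\,\st$. Let $*$ denote the adjoint for the bilinear forms with matrices $Q_V$ and $Q_W$, so that $X^*=Q^{-1}X^tQ$. Then $\sigma_n$ acts on $\s$ by $A\mapsto-A^*$, and on $M^0$ through
\[
\theta(X,Y)=\big((X^*)^{-1},(Y^*)^{-1}\big).
\]
For $i<n$, lift $\sigma_i$ to $(x_i,y_i)$. The map $\theta$ multiplies this lift by a scalar, and it inverts scalars. So we can rescale the lift to be fixed by $\theta$. Then $x_i$ and $y_i$ preserve the forms and have finite order. The commutators of the lifts are scalars fixed by $\theta$, hence equal to $\pm1$. Thus $V$ and $W$ are $\beta$-modules for a matrix $\beta$ of size $n-1$, and
\begin{equation}\label{admr}
2r\le n-1,\qquad 2^r\mid p,\qquad 2^r\mid q.
\end{equation}

Suppose that $\sll(V)^\sigma=0$. The element $u=Q_V^{-1}Q_V^t$ commutes with the $x_i$, and we have $X^{**}=uXu^{-1}$ and $u^*=u^{-1}$. So $*$ is an involution of the commutant $\mathcal C$ of $x_1,\dots,x_{n-1},u$, and $u\in\mathcal C$. The skew elements of $\mathcal C$ have trace zero and are fixed by $\sigma$. Hence $*$ is the identity on $\mathcal C$, and in particular $u^2=1$. The form is symmetric on the $(+1)$-eigenspace of $u$ and alternating on the $(-1)$-eigenspace, and these two spaces are orthogonal. Applying Lemmas \ref{count} and \ref{skew} to each of them gives
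\[
p\le2^r(N_++N_-)=2^{n-1+r}.
\]
In the same way, $\sll(W)^\sigma=0$ implies $q\le2^{n-1+r}$.

Conversely, assume (\ref{admr}), and assume that $V$ or $W$ has dimension at most $2^{n-1+r}$. Realize $V$ and $W$ as sums of self-dual simple $\beta$-modules, with the space in question multiplicity free. Let $Q_V$ and $Q_W$ be the matrices of the orthogonal sums of the invariant forms. For $i<n$ let $\sigma_i$ be given by the action of $g_i$, and put $\sigma_n=\Ad(Q_V^{-1},Q_W^{-1})\,\st$. These elements commute. They have finite order, because
\[
\sigma_n^2=\Ad(-Q_V^{-1}Q_V^t,\ Q_W^{-1}Q_W^t)
\]
and $Q^{-1}Q^t=\pm1$ on each simple summand. On the multiplicity free space the commutant of the $g_i$ is spanned by self-adjoint projections. So $\sigma$ fixes no nonzero vector in the corresponding summand of $\s$.

If $q\ge2$, the weaker of the two inequalities is the one for $W$. If $q=1$, only $\sll(V)$ is present, and $r=0$. This gives the three rows for $\sll(p|q)$.

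\subsection{The case $\s\mathbf p(q)$}

The automorphisms $\Ad(X,(X^t)^{-1})$, $X\in\GL_q$, make up all of $M$, since the scalar matrices account for the grading torus. Thus $M=\GL_q/\{\pm1\}$ and $\s=\sll_q$. A loop tuple makes $k^q$ a $\beta$-module, and $\s^\sigma=0$ if and only if this module is simple. By Lemma \ref{count} this can happen exactly when $q=2^r$ with $2r\le n$.

\subsection{The case $G(3)$}\label{g3}

Here $M=\mathbf G_2\times\SL_2$ is simply connected, so centralizers of semisimple elements are connected \cite{Stb}. A loop pair therefore lies in a maximal torus and is totally isotropic. On the other hand, the Cayley--Dickson grading of the octonions by $(\Z/2\Z)^3$ gives a loop triple in $\mathbf G_2$. A derivation that commutes with it is diagonal in the standard basis. It is zero, because each basis element has a nonzero scalar as its square. So $\nu(\g)=3$.

\subsection{The Cartan type Lie superalgebras}

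For $W(q)$ and $S(q)$ we have $M=\GL_q$, and for $S'(2l)$ we have $M=\SL_{2l}$. Every loop tuple is diagonalizable, so $\nu(\g)=\infty$.

For $H(q)$ we have $M=(\mathbf O_q\times\Gm)/\boldsymbol\mu_2\subset\GL_q$ and $\s=\so_q$, which is simple. Up to scalars, which act trivially on $\s$, a loop tuple in $M$ is a loop tuple in $\mathbf O_q$. By Lemmas \ref{count} and \ref{skew} with $\beta=0$, a tuple with $\s^\sigma=0$ exists if and only if $q\le2^n$. This completes the proof of Theorem \ref{thtable}. \hfill$\square$

\subsection{The simple Lie algebras}\label{even}

Theorems \ref{thiso} and \ref{thforms} apply also when the odd part of $\g$ is zero, so we record the thresholds in that case.

\begin{proposition}
A simple Lie algebra has $\nu=2$ in type $A$ and $\nu=3$ in the exceptional types. For $\so_d$ ($d\ge5$) and $\spp_d$, the threshold is the least $n$ with $d\le2^{n-1}(2^r+1)$ and $d\le2^{n-1}(2^r-1)$ respectively, where $r=\min\{v(d),\lfloor n/2\rfloor\}$.
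\end{proposition}

\begin{proof}
For type $A$ use a Pauli pair. Anisotropic double loop algebras occur only in type $A$ \cite{ABP2}, so $\nu\ge3$ in all other types. For $\so_d$ with $d\ne8$, and for $\spp_d$, argue as in \S\ref{osp} with a single module. For $\so_8$ that argument gives $\nu\le3$, which suffices. Type $G_2$ was treated in \S\ref{g3}.

Types $F_4,E_6,E_7,E_8$ are given by Tits' construction $\Der C\oplus(C_0\otimes J_0)\oplus\Der J$. Here $J$ is the Albert algebra, $C$ is a composition algebra of dimension $2^a$ with $0\le a\le3$, and the subscript $0$ denotes trace zero. The algebras $C$ and $J$ are graded by $(\Z/2\Z)^a$ and $(\Z/3\Z)^3$ with one-dimensional components, and each nonzero homogeneous element has a nonzero scalar as its square, resp.\ cube \cite{EK}. Hence none of the three summands has a nonzero vector fixed by the corresponding group $(\Z/2\Z)^a\times(\Z/3\Z)^3$ of automorphisms. This group is generated by three elements.
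\end{proof}

\section{Modifications along a hypersurface}\label{modif}

\begin{proposition}\label{key}
Let $k$ be arbitrary and $n\ge2$. Let $L$ be a loop form of a semisimple Lie algebra such that $L_K$ has a nonzero anisotropic ideal, and let $\HH$ be the simply connected $R$-group with Lie algebra $L$. After a monomial change of variables, there is a set $\Sigma$ of $|k|$ monic irreducible polynomials in $k[t_n]$, and for each finite $J\subset\Sigma$ there is an $\HH$-torsor $P_J$, with the following properties. Put $f_J=\prod_{f\in J}f$, and let $L_J$ be the twist of $L$ by $P_J$.

{\rm(i)} $P_J$ is trivial over $R[1/f_J]$.

{\rm(ii)} For $0\ne p\in k[t_n]$, the Lie algebras $L_J[1/p]$ and $L[1/p]$ are isomorphic over $R[1/p]$ if and only if $f_J$ divides $p$.

\noindent In particular the $L_J$ are pairwise nonisomorphic over $R$. If $k=\bar k$, we can take $\Sigma=\{t_n-a\mid a\in k^\times\}$.
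\end{proposition}

\begin{proof}
By \S\ref{loopforms}, $L=L^a\times L^b$, where $L^a_K$ is the sum of the anisotropic simple ideals of $L_K$. We shall twist only the factor $L^a$. Any isomorphism as in (ii) respects this decomposition, so we may assume that $L_K$ is anisotropic. Write $L\otimes k'=L(\s',\sigma)$, with $\s'$ split over a finite extension $k'$ of $k$ and $\sigma_i^m=1$.

\smallskip
\emph{Step 1: the direction.} Choose a nonzero homogeneous element of $L$. After a change of basis of $\Z^n$, its degree has the form $(0,\dots,0,\lambda_n)$. Then $\sigma'=(\sigma_1,\dots,\sigma_{n-1})$ has a nonzero fixed vector in $\s'$. The centralizer of $\sigma'$ in the simply connected group of $\s'$ thus has a nontrivial reductive identity component. Enlarging $k'$, we obtain a nontrivial cocharacter $\varpi$ that commutes with $\sigma'$.

Put $h=d\varpi(1)$. The positive weight spaces of $\varpi$ are $\sigma'$-stable, so there is a $\sigma'$-eigenvector $e\in\s'$ with
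\[
[h,e]=\ell e,\qquad \ell>0.
\]
Put $B=k'[t_1^{\pm1},\dots,t_{n-1}^{\pm1}]$ and $L'=L(\s',\sigma')$, a Lie algebra over $B$ graded by $\Q^{n-1}$. Since $n\ge2$, we can choose a \emph{nonzero} $\mu\in\Q^{n-1}$ such that $y=e\otimes t^\mu$ lies in $L'$. The element $h$ lies in $L'$ and has degree $0$. Both $\varpi$ and $\exp y$ are defined in the simply connected $B$-group $\HH'$ with Lie algebra $L'$.

\smallskip
\emph{Step 2: the hypersurfaces.} Let $\Sigma$ be the set of minimal polynomials over $k$ of the elements $b^m$, where $b\in k'^\times$ and $k(b^m)=k'$. If $k=\bar k$ this is the set in the statement. In general, let $b_0$ be a primitive element of $k'/k$. Then $(b_0+a)^m$ is primitive for all but finitely many $a\in k$, because the polynomials $(\iota b_0+T)^m$ are distinct for distinct embeddings $\iota:k'\to\bar k$. Hence $|\Sigma|=|k|$.

Fix $f\in\Sigma$ and a corresponding $b$. The substitution $t_n\mapsto b^m(1+z)^m$ identifies the $f$-adic completion $\widehat R_f$ of $R$ with $B[[z]]$, and $f$ with $z$ times a unit. This ring contains $k'$ and the $m$-th root $b(1+z)$ of $t_n$. Therefore
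\[
L\otimes_R\widehat R_f=L'[[z]],\qquad \HH_{\widehat R_f}=\HH'_{B[[z]]}.
\]
Grade $L$ by the first $n-1$ coordinates of the degree. The map $L\to L'[[z]]$ respects the $\Q^{n-1}$-gradings, where $z$ has degree $0$.

\smallskip
\emph{Step 3: the torsors.} For $f\in\Sigma$ put
\[
g_f=\exp(y)\,\varpi(z)\in\HH\big(\widehat R_f[1/f]\big),\qquad
\Lambda_f=\Ad(g_f)L'[[z]]\subset L'((z)).
\]
Glue the trivial torsor over $R[1/f_J]$ to the trivial torsors over the $\widehat R_f$, $f\in J$, by means of the $g_f$ (see \cite{BL}, or \cite{F} for the case of torsors). This gives an $\HH$-torsor $P_J$ that satisfies (i), and
\[
L_J=\{x\in L[1/f_J]\mid x\in\Lambda_f\text{ for all }f\in J\},\qquad L_J\otimes_R\widehat R_f=\Lambda_f.
\]
The ``if'' part of (ii) follows from (i).

\smallskip
\emph{Step 4: an isomorphism forces $L_J[1/p]$ to be graded.} Let $\varphi:L[1/p]\to L_J[1/p]$ be an isomorphism. It extends to an automorphism of $L[1/pf_J]$. This algebra is graded by $\Q^{n-1}$, since $pf_J\in k[t_n]$. Apply Lemma \ref{spectral} with $w(\lambda)=\lambda_i$ and with $w(\lambda)=-\lambda_i$, for $i<n$. We find that $\varphi$ preserves both the lowest and the highest degree in $t_i$ of every element. So $\varphi$ sends homogeneous elements to homogeneous elements of the same degree. Hence $L_J[1/p]$ is a graded subspace of $L[1/pf_J]$.

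\smallskip
\emph{Step 5: the contradiction.} Suppose, in addition, that some $f\in J$ does not divide $p$. Then $p$ is a unit of $\widehat R_f$, so $L_J[1/p]\subset\Lambda_f$. Let $\mathrm{pr}_\mu$ be the projection of $L'((z))$ onto degree $\mu$, taken coefficient by coefficient. For large $N$ we have $\Lambda_f=L_J+z^NL'[[z]]$. By Step 4, $\mathrm{pr}_\mu$ maps $L_J$ into $L_J[1/p]$, and it clearly preserves $z^NL'[[z]]$. So it preserves $\Lambda_f$.

Now $\Lambda_f$ contains $\Ad(g_f)h=h-\ell y$. Since $\mu\ne0$, applying $\mathrm{pr}_\mu$ shows that $y\in\Lambda_f$. But
\[
\Ad(g_f)^{-1}y=z^{-\ell}y\notin L'[[z]].
\]
This contradiction proves (ii). Finally, (ii) recovers $J$ from the isomorphism class of $L_J$.
\end{proof}

\section{The proofs of Theorems \ref{thcoh}, \ref{thiso}, \ref{thforms} and \ref{thconv}}\label{proofs}

Torsors and forms over $R$ are given by finitely many elements of $R$, so there are at most $|k|$ isomorphism classes of either. In the assertions about cardinality, only the lower bounds need proof.

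\subsection{The supercentroid of a form}\label{centroid}

We use the centroid argument of \cite{ABP1} and \cite{GrP1}. Let $\cL$ be a form of $\g\otimes R$. Let $\chi$ be an even $k$-linear map of $\cL$ with $\chi[x,y]=[\chi x,y]$ for all $x,y$. For $r\in R$ we have $\chi(r[x,y])=[\chi x,ry]=r\chi[x,y]$. Since $\cL$ is perfect, $\chi$ is $R$-linear. The module of $R$-linear maps of this kind commutes with flat base change, and $\g$ is central (\cite{GrP1}, \S7). By descent, $\chi$ is multiplication by an element of $R$. It follows that every $k$-isomorphism between forms is semilinear over a $k$-isomorphism of their base rings.

A $k$-automorphism $\phi$ of $R$ has the shape $t^\lambda\mapsto\kappa(\lambda)t^{A\lambda}$, with $A\in\mathrm{GL}_n(\Z)$ and $\kappa:\Z^n\to k^\times$ a character. Since $k^\times$ is divisible, $\phi$ extends to $k[\Q^n]$. The map $1\otimes\phi$ carries $L(\g,\sigma)$ onto $L(\g,\sigma^A)$, where $\sigma^A$ is the transform of $\sigma$ by the contragredient of $A$.

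\subsection{Proof of Theorem \ref{thcoh}}\label{pfcoh}

By (A), every $G$-torsor $E$ is isomorphic over $K$ to a loop torsor $E_\sigma$, and $E_\sigma$ is unique up to $R$-isomorphism. Put $c(E)=[\sigma]$. Proposition \ref{pi0} gives all the assertions except the one on the size of the fibres. For that one we may assume that $G^0$ is reductive.

Suppose that $\sigma$ is totally isotropic and that $c(E)=[\sigma]$. Then $\Isom(E_\sigma,E)$ is a torsor with a $K$-point under the twisted group ${}_\sigma G$. By (E) it reduces to a ${}_\sigma G^0$-torsor with a $K$-point. By Lemma \ref{aniso} all simple factors of ${}_\sigma G^0_K$ are isotropic. So this torsor is trivial by (B), and $E\simeq E_\sigma$.

Suppose that $\sigma$ is not totally isotropic. Then $n\ge2$, and by Lemma \ref{aniso} Proposition \ref{key} applies to $L=L(\s_G,\sigma)$. Push $P_J$ forward along $\HH\to{}_\sigma G$, and let $E_J$ be the $G$-torsor that corresponds to the result. It is isomorphic to $E_\sigma$ over $R[1/f_J]$, so $c(E_J)=[\sigma]$. The twist of $\s_G\otimes R$ by $E_J$ is $L_J$. Hence the $E_J$ are $|k|$ pairwise nonisomorphic torsors. \hfill$\square$

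\subsection{Proof of Theorem \ref{thiso}}

By \S\ref{centroid}, the $k$-superalgebra $\cL=L(\g,\sigma)$ determines the ring $R_n$ and its action on $\cL$. So it determines $n$. It also determines $\g$, which is isomorphic to $\cL/\mathfrak m\cL$ for any maximal ideal $\mathfrak m$ of $R_n$. Again by \S\ref{centroid}, $L(\g,\sigma)\simeq_kL(\g,\tau)$ if and only if $L(\g,\sigma^A)\simeq_RL(\g,\tau)$ for some $A\in\mathrm{GL}_n(\Z)$. By Proposition \ref{pi0} this means that $[\sigma^A]=[\tau]$. \hfill$\square$

\subsection{Proof of Theorem \ref{thforms}}

Part (i) and the last sentence of (ii) follow from Theorems \ref{thcoh} and \ref{thiso}. To count the $k$-isomorphism classes in (ii), we need an invariant that survives the action of $\Aut_kR$.

Choose a loop tuple $\sigma$ that is not totally isotropic. For $a\in k\setminus\{0,1\}$, let $\cL_a$ be the form that corresponds to the torsor $E_J$ of \S\ref{pfcoh}, with $J=\{t_n-1,t_n-a\}$. Say that a form $\cL$ is \emph{multiloop away from} a nonzero $r\in R$ if $\cL[1/r]\simeq L(\g,\tau)[1/r]$ over $R[1/r]$ for some $\tau$. We claim that for $0\ne p\in k[t_n]$,
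\begin{equation}\label{away}
\cL_a\text{ is multiloop away from }p\iff p(1)=p(a)=0.
\end{equation}
The implication from right to left is Proposition \ref{key}(i). For the other one, (A) shows that $E_\tau\simeq E_\sigma$. So $E_J$ and $E_\sigma$ are isomorphic over $R[1/p]$, and Proposition \ref{key}(ii) applies.

Now fix a form $\cL$. There is a finitely generated subfield $k_0\subset k$ over which $\g$ and $\cL$ are both defined. Suppose that $\cL_a\simeq_k\cL$. The isomorphism is semilinear over some $\phi\in\Aut_kR$, say with $\phi(t_n)=b^{-1}t^d$, where $b\in k^\times$ and $d\in\Z^n$. By \S\ref{centroid}, $\phi$ permutes the multiloop algebras. So (\ref{away}) shows that, for $0\ne p\in k[T]$,
\[
\cL\text{ is multiloop away from }p(t^d)\iff p(b)=p(ab)=0.
\]
Every $\alpha\in\Aut(k/k_0)$ acts semilinearly on $\cL$ and fixes $t^d$. It also permutes the multiloop algebras, since it permutes the gradings of $\g$ by $(\Q/\Z)^n$. Hence $\alpha$ preserves the set $\{b,ab\}$, and so it fixes $a+a^{-1}$. The fixed field of $\Aut(k/k_0)$ is $k_0$. Therefore $a+a^{-1}\in k_0$.

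Thus, as $\cL_a$ runs through one $k$-isomorphism class, $a+a^{-1}$ stays in one finitely generated subfield. As $a$ varies, $a+a^{-1}$ takes every value in $k$ except $2$. An algebraically closed field is not finitely generated, so there are infinitely many classes. Finitely generated fields are countable, so there are at least $|k|$ classes. \hfill$\square$

\subsection{Proof of Theorem \ref{thconv}}

Here $k$ is arbitrary. Let $\HH_1$ be the simply connected cover of the derived group of $\GG$, and let $L_1$ be its Lie algebra. This is a form of $\s\otimes R$ for a split semisimple $\s$, but it need not be a loop form. By (A) there is a loop form $L$ with $L_K\simeq(L_1)_K$. Let $\HH$ be its simply connected group, and $\mu$ the centre of $\HH$.

We first show that $\HH_1$ is the twist of $\HH$ by an $\HH$-torsor with a $K$-point. By (E), $\Isom(L,L_1)$ reduces to an $\HH/\mu$-torsor $\bar P$ with a $K$-point. The obstruction in $H^2(R,\mu)$ to lifting $\bar P$ to $\HH$ vanishes over $F$, so it vanishes by (D). Let $P$ be a lift. The class of $P_F$ comes from $H^1(F,\mu)$, which equals $H^1(R,\mu)$ by (D). After altering $P$ by a $\mu$-torsor, we may therefore assume that $P_F$ is trivial. Then $P_K$ is trivial by (A), and $\HH_1$ is the twist of $\HH$ by $P$.

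Apply Proposition \ref{key} to $L$. For each finite $J\subset\Sigma$, the scheme $\Isom_\HH(P,P_J)$ is an $\HH_1$-torsor with a $K$-point, and it twists $L_1$ into $L_J$. Push it forward along $\HH_1\to\GG$. The resulting $\GG$-torsor is Zariski locally trivial by (C). It twists the Lie algebra $L_1$ of the derived group of $\GG$ into $L_J$. Since the $L_J$ are pairwise nonisomorphic, we obtain $|k|$ distinct elements of $H^1_{\rm Zar}(R,\GG)$. The last assertion of the theorem now follows from (B). \hfill$\square$

\end{document}
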